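# Totient-free residue classes: an elementary proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The values of Euler's function $\phi$ are called *totients*, and a residue class containing none of them is *totient-free*. The following result is due to Dence and Pomerance [DP].

**Theorem A.** *There are infinitely many totients in every residue class that has a member divisible by $4$.*

The numbers $\equiv 2\pmod 4$ behave very differently. Ford, Konyagin and Pomerance [FKP, Theorem 2] proved that, for a suitable modulus, nearly all classes of such numbers are totient-free. It follows that the totient-free classes together cover a set of density $3/4$. We give a short elementary proof of their theorem.

The only earlier proof known to us is the original one. It shows that $x^k-x^{k-1}$ omits at least $\sqrt{r/2}$ residues modulo a prime $r$, unless $k\equiv0,1\pmod{r-1}$. So small a saving has to be accumulated over many primes $r\le y$ for which $r-1$ has no prime factor above $y^\theta$, with $\theta<1/2$. These primes come from a theorem of Pomerance [P] that rests on the Bombieri–Vinogradov theorem. They are needed in an arithmetic progression, and this extension is stated in [FKP, Lemma 5] with a reference to the method.

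We show, by linear algebra and one differentiation, that a fixed proportion of the residues is omitted. It is then enough that $r-1$ have no prime factor above $y/\log^3y$, and this holds for almost all primes $r\le y$. The only analytic tools left are Dirichlet's theorem for one fixed modulus and Brun's upper bound for prime pairs. We also count totients directly, so the solvability criterion and lifting arguments of [FKP, Lemmas 1–3] are not needed.

**Acknowledgements.** The plan of the final count and the substitution $y=xz$ in Lemma 2 are from [FKP]. The method of Lemma 1 comes from finite geometry. The lacunary polynomial argument is Rédei's [R], in the form used by Blokhuis [B]. The lemma is a variant of the stability theorem of Szőnyi and Weiner [SW], whose proof, as we recall it, also uses an auxiliary curve of low degree. The use of Brun's sieve in Lemma 3 goes back to Erdős [E]. All three lemmas are proved in full below.

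## 2. Preliminary results

The letters $p,q,r$ denote primes. We use Dirichlet's theorem in the form
$$\sum_{r\equiv1\ (\mathrm{mod}\ D)}\frac1r=\infty\qquad(D\ge1).\tag{1}$$
Brun's bound (see [HR, Theorem 3.12]) states that, uniformly for integers $h\ge1$ and real $x\ge2$,
$$\#\{q\le x:\ hq+1\text{ is prime}\}\ll\frac{h}{\phi(h)}\,\frac{x}{\log^2x}.\tag{2}$$

The first lemma says that if $r-1$ lines nearly cover the plane $\mathbb F_r^2$, then, apart from one direction, their directions seldom repeat.

**Lemma 1.** *Let $1\le d<r$ be an integer, and let $\ell_1,\dots,\ell_{r-1}$ be non-zero linear forms in $X,Y$ over $\mathbb F_r$. Suppose the lines $\ell_i=1$ cover all but at most $d^2/2$ points of $\mathbb F_r^2$. For $x\in\mathbb F_r$, let $\mu(x)$ be the number of $i$ with $\ell_i(x,1)=0$. Then for some $c\in\mathbb F_r$,*
$$\sum_{x\ne c,\ \mu(x)\ge1}(\mu(x)-1)\le 2d.$$

*Proof.* There are more than $d^2/2$ monomials in $X,Y$ of degree at most $d$. Hence some non-zero polynomial $G$ of degree at most $d$ vanishes at every uncovered point. The polynomial
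$$F=G\prod_i(\ell_i-1)$$
has degree $N<r+d$ and vanishes on all of $\mathbb F_r^2$. It therefore reduces to zero when we repeatedly replace $X^r$ by $X$ and $Y^r$ by $Y$. Each replacement lowers the degree of a monomial, so every monomial of degree $N$ in $F$ is divisible by $X^r$ or by $Y^r$.

Put $(X,Y)=(T,1)$ in the homogeneous part of $F$ of degree $N$. We obtain a non-zero polynomial
$$H(T)=T^rA(T)+B(T),\qquad \deg A,\ \deg B<d.$$
It is divisible by $\prod_i\ell_i(T,1)$, and so by $(T-x)^{\mu(x)}$ for every $x$. Since $T^r$ has derivative zero,
$$W:=AH'-A'H=AB'-A'B.$$
The first expression is divisible by $(T-x)^{\mu(x)-1}$ whenever $\mu(x)\ge1$, and the second has degree less than $2d$. This proves the lemma, with any $c$, if $W\ne0$. The lemma is also clear if $A=0$, for then $\deg H<d$.

Suppose $W=0$ and $A\neq0$. Choose $c$ so that $C=B+cA$ has no term of degree $\deg A$. Then $AC'=A'C$. If $C\ne0$, comparing leading terms gives $\deg C\equiv\deg A\pmod r$, which is impossible because these degrees are distinct and less than $r$. Thus $B=-cA$ and $H=(T-c)^rA$, whence $\sum_{x\ne c}\mu(x)\le\deg A<d$. ∎

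## 3. A negative result

**Theorem 1** (Ford, Konyagin and Pomerance). *Let $\varepsilon>0$. There is an odd $m$ such that, among the $m$ classes $a\pmod{4m}$ with $a\equiv2\pmod4$, at least $(1-\varepsilon)m$ are totient-free.*

**Corollary.** *The positive integers that lie in some totient-free class have density $3/4$.*

**Lemma 2.** *Let $r>600$ and $k\ge2$, with $k\not\equiv0,1\pmod{r-1}$. Then $f(x)=x^k-x^{k-1}$ takes at most $49r/50$ values on $\mathbb F_r$.*

Remark 1. A bound $cr$ with $c<1$ was predicted in [FKP, Remark 2].

*Proof of Lemma 2.* Let $f$ omit exactly $L$ values, and suppose $L<r/50$. We apply Lemma 1 to the $r-1$ non-zero forms
$$\ell_z(X,Y)=(z^k-1)X-(z^{k-1}-1)Y,\qquad z\in\mathbb F_r,\ z\ne1.$$
They satisfy
$$x^{k-1}\ell_z(x,1)=f(xz)-f(x).\tag{3}$$

Let $x,t\ne0$. By (3), the point $(xt,t)$ lies on some line $\ell_z=1$ if and only if $f(x)+x^{k-1}/t$ is a value of $f$. For each $x$, this fails for at most $L$ values of $t$. Allowing for the two axes, at most $(L+2)r$ points are uncovered. So Lemma 1 applies with $d=\lceil r/5\rceil+10$.

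For $x\ne0$, (3) also shows that $\mu(x)$ is the number of $y\ne x$ with $f(y)=f(x)$. The sum of $|S|-1$ over the non-empty fibres $S$ of $f$ is $L$. Hence $\mu(x)\le L$ for every $x\ne0$, and $\mu(x)\ge1$ for at most $2L$ such $x$. Lemma 1 now gives
$$\sum_{x\ne0}\mu(x)\le L+2L+2d<\frac{23r}{50}+22.\tag{4}$$

On the other hand, each $z$ with $z^k\ne1$ and $z^{k-1}\ne1$ contributes $1$ to this sum. There are $r+1-u-v$ such $z$, where $u=(k,r-1)$ and $v=(k-1,r-1)$ are coprime proper divisors of $r-1$. We have $u+v\le2+(r-1)/2$: this is clear if $u$ or $v$ is $1$, and otherwise $u+v\le2+uv/2$. The sum in (4) is therefore at least $(r-1)/2$, a contradiction for $r>600$. ∎

**Lemma 3.** *For each $D\ge1$ there are arbitrarily large $n$ such that at least $100\log n$ primes $r$ satisfy $D\mid r-1$ and $r-1\mid n$.*

*Proof.* By (1) and partial summation, there are arbitrarily large $y$ for which at least $2y/(\log y)^{3/2}$ primes $r\le y$ are $\equiv1\pmod D$. Put $w=y/\log^3y$. If $r-1=hq$ with $q>w$, then $h<\log^3y$ and $q\le y/h$. By (2), the number of such $r$ is
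$$\ll\frac{y}{\log^2y}\sum_{h<\log^3y}\frac1{\phi(h)}\ll\frac{y\log\log y}{\log^2y}.$$
For large $y$, at least $y/(\log y)^{3/2}$ of our primes remain. For each of them, $r-1$ divides
$$n=\prod_{q\le w}q^{\lfloor\log y/\log q\rfloor}.$$
Since $\log n\le w\log y=y/\log^2y$, and $n\to\infty$ with $y$, the lemma follows. ∎

*Proof of Theorem 1.* Let $P$ be the product of the odd primes up to some bound, and let $D=\phi(P)$. As $\sum1/p$ diverges, we may choose the bound so that
$$D\ge600,\qquad D/P<\varepsilon/4.$$
Take $n>4/\varepsilon$ as in Lemma 3, and let $R$ be the corresponding set of primes. Each of them exceeds $600$. Put
$$m=P\prod_{r\in R}r.$$
Since $m$ is odd, the classes in the theorem correspond bijectively to the classes modulo $m$. So it suffices to show that the totients $a\equiv2\pmod4$ occupy at most $\varepsilon m$ classes modulo $m$.

If $\phi(b)\equiv2\pmod4$, then $b$ is $4$, an odd prime power, or twice an odd prime power. In every case $a=\phi(b)=p^k-p^{k-1}$ for a prime $p$ and some $k\ge1$.

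First suppose $k\equiv0$ or $1\pmod D$. Let $q$ run over the prime factors of $P$, so that $q-1\mid D$.

- If $k=1$, then $a+1=p$ is either coprime to $P$ or a prime factor of $P$.
- If $k>1$ and $k\equiv1\pmod D$, then $a+1\equiv p\pmod q$ for $q\ne p$, while $p\mid a$. Hence $(a+1,P)=1$.
- If $k\equiv0\pmod D$, then $p(a-1)\equiv-1\pmod q$ for $q\ne p$, while $p\mid a$. Hence $(a-1,P)=1$.

Since $P$ has at most $D$ prime factors, these totients occupy at most $3D$ classes modulo $P$. That is fewer than $3\varepsilon m/4$ classes modulo $m$.

Now suppose $k\not\equiv0,1\pmod D$. Then $k\ge2$, and $k\not\equiv0,1\pmod{r-1}$ for every $r\in R$. For such $k$, the function $x^k-x^{k-1}$ on each $\mathbb F_r$ depends only on $k$ modulo $n$. By Lemma 2 and the Chinese remainder theorem, each class of $k$ modulo $n$ accounts for at most
$$m\,(49/50)^{|R|}\le m\,e^{-|R|/50}\le m/n^2$$
classes of $a$ modulo $m$. Altogether these totients occupy at most $m/n<\varepsilon m/4$ classes. Adding the two counts proves the theorem. ∎

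*Proof of the Corollary.* No odd number other than $1$ is a totient, so each odd $a\ge3$ lies in the totient-free class $a\pmod{2a}$. By Theorem A, no multiple of $4$ lies in a totient-free class. By Theorem 1, the numbers $\equiv2\pmod4$ that lie in one have lower density at least $(1-\varepsilon)/4$ for every $\varepsilon>0$, and hence density $1/4$. The total density is $1/2+1/4=3/4$. ∎
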